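\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\SqInf}{\mathsf{SqInf}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

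\title{Discrete Isoperimetric Inequalities without Pointwise Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chen and Zhang recently proved the Kahn--Kalai--Linial, Talagrand and Eldan--Gross inequalities for measures on the hypercube that have bounded marginals and satisfy a Dobrushin condition in two matrix norms. We derive all of these inequalities from a log-Sobolev inequality. Our only other assumption is that the discrete Hessian of $\log\mu$ has bounded largest eigenvalue and rows of bounded Euclidean norm. This removes the $\ell_1$ hypothesis from their theorem. It also covers the Sherrington--Kirkpatrick model at $\beta<1/2$ in any external field, which has neither bounded marginals nor a bounded Dobrushin matrix. Examples show that neither condition on the Hessian can be deleted. The proof uses no semigroup: it truncates a flow of least energy, whose regularity comes from an integrated Bochner identity.
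\end{abstract}

\section{Introduction}

Isoperimetric inequalities on the hypercube say that a Boolean function with large variance has a large boundary. The classical proofs use independence of the coordinates. For dependent coordinates, Koehler, Lifshitz, Minzer and Mossel \cite{KLMM24} treated influence inequalities for Markov random fields of bounded degree. Chen, Chen and Zhang \cite{CCZ26} removed the degree bound under a Dobrushin condition, and also obtained surface-area inequalities.

Both works bound the interactions in absolute value, so both exclude dense models with interactions of mixed sign, such as spin glasses. On $\R^n$, by contrast, a log-Sobolev inequality and a one-sided bound on the Hessian of the potential already imply Gaussian-type isoperimetry \cite{Led94,BL96}. We prove a theorem of this kind on the hypercube.

\subsection{Influence and boundary on the hypercube}

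Let $\mu$ be a probability measure on $\cube$ with full support. Expectations, variances, entropies and $L^p$ norms of functions refer to $\mu$, and $|\cdot|$ is the Euclidean norm. Write $x^i$ for $x$ with coordinate $i$ flipped, and set
\[
\partial_if(x)=\frac{x_i}{2}\bigl(f(x)-f(x^i)\bigr),\qquad \nabla f=(\partial_1f,\dots,\partial_nf),\qquad \cE(f)=\E|\nabla f|^2 .
\]
The influences, the surface area and the total squared influence of $f$ are
\[
\Inf_i(f)=\norm{\partial_if}_1,\qquad \SA(f)=\E|\nabla f|,\qquad \SqInf(f)=\sum_i\Inf_i(f)^2 .
\]
For Boolean $f:\cube\to\{\pm1\}$, $\Inf_i(f)$ is the probability that $i$ is pivotal, and $|\nabla f|^2$ counts the pivotal coordinates. These are the quantities studied in \cite{CCZ26}.

\subsection{The four inequalities}

For the uniform measure there is a universal $C>0$ such that every nonconstant Boolean $f$ satisfies
\begin{align}
\max_i\Inf_i(f)&\ge C\,\frac{\log n}{n}\Var(f),\label{eq:KKL}\\
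\sum_i\frac{\Inf_i(f)}{1+\log(1/\Inf_i(f))}&\ge C\Var(f),\label{eq:L1L2}\\
\SA(f)&\ge C\Var(f)\sqrt{\log\bigl(e/\Var(f)\bigr)},\label{eq:Tal}\\
\SA(f)&\ge C\Var(f)\sqrt{\log\bigl(2+e/\SqInf(f)\bigr)}.\label{eq:EG}
\end{align}
In order, these are the KKL inequality \cite{KKL88}, Talagrand's $L^1$--$L^2$ inequality \cite{Tal94}, Talagrand's variance--surface-area inequality \cite{Tal93}, and the Eldan--Gross inequality \cite{EG22}. Summands with $\partial_if\equiv0$ are always omitted.

Call $\mu$ \emph{$b$-marginally bounded} if $b^2\le\mu(x^i)/\mu(x)\le b^{-2}$ for all $x,i$. Its \emph{Dobrushin matrix} $R$ has as entry $R_{ij}$ the largest change, in total variation, that flipping $x_j$ causes in the conditional law of $x_i$ given all other coordinates. Theorem 1.1 of \cite{CCZ26} gives the four inequalities, with $C=C(b,\delta,C_0)$, when $\mu$ is $b$-marginally bounded, $\norm R_2\le1-\delta$ and $\norm R_1\le C_0$. Here $\norm\cdot_p$ is the operator norm on $\ell_p$.

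\subsection{Main result}

The \emph{local interaction matrix} $J(x)$ is the discrete Hessian of $\log\mu$. It is symmetric with zero diagonal, and for $i\ne j$,
\[
J_{ij}(x)=\partial_i\partial_j\log\mu(x)=\frac{x_ix_j}{4}\log\frac{\mu(x)\mu(x^{ij})}{\mu(x^i)\mu(x^j)},\qquad x^{ij}=(x^i)^j.
\]
For an Ising model $\mu(x)\propto\exp(\frac12x^\top Jx+h^\top x)$, with $J$ symmetric of zero diagonal, $J(x)=J$ for every external field $h$.

\begin{theorem}\label{thm:main}
Let $K\ge1$ and $\rho\in(0,1]$. Suppose that $\mu$ has the following two properties.
\begin{enumerate}[(i)]
\item (Interaction bound) For all $x\in\cube$,
\begin{equation}\label{eq:IB}
\lambda_{\max}(J(x))\le K\qquad\text{and}\qquad\max_i\sum_jJ_{ij}(x)^2\le K.\tag{IB}
\end{equation}
\item (Log-Sobolev inequality) For all $f:\cube\to\R$,
\begin{equation}\label{eq:LSI}
\Ent(f^2)\le\frac2\rho\,\cE(f).\tag{LSI}
\end{equation}
\end{enumerate}
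Then \eqref{eq:KKL}--\eqref{eq:EG} hold for all nonconstant Boolean $f$, with $C>0$ depending only on $K$ and $\rho$.

If \eqref{eq:LSI} is weakened to the Poincar\'e inequality $\Var(f)\le\cE(f)/\rho$, then $\SA(f)\ge C\Var(f)$ still holds for Boolean $f$.
\end{theorem}

The main content is \eqref{eq:Tal} and \eqref{eq:EG}. The first two inequalities are short by-products of the proof. Theorem~\ref{thm:real} gives versions for real-valued functions, with the dependence on $K$ and $\rho$ displayed.

The constant $K$ need not be small, and nothing is assumed about marginals or about conditioned measures. Any bound $\norm{J(x)}_2\le K_0$ gives \eqref{eq:IB} with $K=\max\{1,K_0^2\}$. Condition \eqref{eq:IB} also permits very negative eigenvalues: the antiferromagnet with couplings $-1/\sqrt d$ on a $d$-regular Ramanujan graph that is not bipartite satisfies it with $K=2$, although $\norm J_2=\sqrt d$.

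In the Sherrington--Kirkpatrick (SK) model, the couplings $J_{ij}$, $i<j$, are independent $N(0,\beta^2/n)$ variables. Its Dobrushin matrix has norm of order $\sqrt n$ at every fixed $\beta>0$ in zero field.

\begin{corollary}\label{cor:apps}
Inequalities \eqref{eq:KKL}--\eqref{eq:EG} hold for each of the following measures.
\begin{enumerate}[(a)]
\item Any $b$-marginally bounded measure with $\norm R_2\le1-\delta$. Here $C=C(b,\delta)$.
\item Any Ising model with $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\delta$, in any field. Here $C=C(\delta)$.
\item The SK model at fixed $\beta<1/2$, simultaneously for all fields, with probability $1-o(1)$. Here $C=C(\beta)$.
\end{enumerate}
Moreover, for every fixed $\beta<1$, with probability $1-o(1)$ the zero-field SK model satisfies $\SA(f)\ge C(\beta)\Var(f)$ for all Boolean $f$.
\end{corollary}

Part (a) is the theorem of \cite{CCZ26} without the hypothesis on $\norm R_1$.

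One might hope that \eqref{eq:LSI} suffices by itself. Failing that, one might hope to keep only the eigenvalue bound in \eqref{eq:IB}, which would be the exact analogue of the theorem on $\R^n$. Both statements are false.

\begin{theorem}\label{thm:sharp}
There are sequences of measures satisfying \eqref{eq:LSI} with a fixed $\rho>0$ and having each of the following behaviours.
\begin{enumerate}[(a)]
\item The marginals are uniformly bounded, and all of \eqref{eq:KKL}--\eqref{eq:EG} fail.
\item The marginals and the row norms in \eqref{eq:IB} are uniformly bounded, and \eqref{eq:Tal} and \eqref{eq:EG} fail.
\item The measures are Ising models with $\lambda_{\max}(J)$ uniformly bounded, and \eqref{eq:Tal} and \eqref{eq:EG} fail.
\end{enumerate}
\end{theorem}

The first family also shows that our constant $\rho/\sqrt K$ in \eqref{eq:Tal} has the optimal order when the entries of $J$ are bounded and $\rho\ge4/\sqrt K$. Finally, \eqref{eq:LSI} is necessary in the setting of \cite{CCZ26}: for marginally bounded measures it follows from our real-valued form of \eqref{eq:Tal} (Proposition~\ref{prop:converse}).

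We do not treat the pointwise local Bobkov inequality or the Schreier graphs of \cite{CCZ26}. For the SK model with $1/2\le\beta<1$ we obtain only the bound without the logarithm. A dimension-free \eqref{eq:LSI} in that range would give all four inequalities by Theorem~\ref{thm:main}.

\paragraph{Paper organization.}
Section~\ref{sec:approach} outlines the method and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bochner} proves the Bochner identity. Theorem~\ref{thm:main} is proved in Section~\ref{sec:iso}, Corollary~\ref{cor:apps} in Section~\ref{sec:apps}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Our Approach: Truncated Flows}\label{sec:approach}

\subsection{Outline of the proof}

Let $\nabla^*$ be the adjoint of $\nabla$. If a flow $X$ solves $\nabla^*X=f-\E f$, then $\Var(f)=\E\ip{\nabla f}{X}$. A pointwise bound $|X|\le\eta$ would therefore give $\Var(f)\le\eta\,\SA(f)$. We get by with $L^2$ bounds, in three steps.

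\begin{enumerate}[\bfseries Step 1.]
\item Take the flow of least energy, which is a gradient. An integrated Bochner identity bounds its first derivatives in $L^2$.
\item Cut the flow off where $|X|>\eta$. This changes its divergence by an amount that Step 1 controls in $L^1$. Since $f$ is bounded, that is enough for \eqref{eq:Tal}.
\item For \eqref{eq:EG}, a coordinate $X_i$ of moderate size can be paid for by $\Inf_i(f)$, so only the very large coordinates need to be cut off. We replace the quadratic energy by one that penalizes such coordinates more heavily. The Bochner identity for the new minimizer shows that these coordinates vary slowly, and this gives the logarithm.
\end{enumerate}

\subsection{Comparison with previous work}

The proof in \cite{CCZ26} builds on the semigroup methods of \cite{CL12,IZ26} and needs gradient estimates at every configuration. Its curvature matrix contains a term involving the signed sums $\sum_jJ_{ij}x_j$, which in the worst case are as large as the $\ell_1$ norms of the rows of $J$. In our integrated identity, $J$ appears only through a quadratic form and through squares of entries.

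Integrated Bochner identities for jump processes were developed by Boudou, Caputo, Dai Pra and Posta \cite{BCDP06} to bound spectral gaps. Wang \cite{Wan26} used this method for the SK model. Our identity is of the same type. We use it for its second-order term, which is discarded when proving a spectral gap, and so we need no positivity of curvature. Step 3 is a discrete relative of the Bochner formula for nonlinear Laplacians \cite{OS14}.

\subsection{Other related works}

The passage from a spectral gap to isoperimetry under a lower curvature bound is due to Buser \cite{Bus82}, with a semigroup proof by Ledoux \cite{Led94}. Discrete versions for the edge boundary, under curvature hypotheses, appear in \cite{KKRT16,EF18}. Zegarli\'nski \cite{Zeg01} proved Gaussian isoperimetry for strongly mixing Gibbs measures on lattices. Smallness of the discrete Hessian in operator norm was used to prove spectral gaps in \cite{AJKPV24}. The form $\cE$ is, up to normalization, the one used by Bauerschmidt and Bodineau \cite{BB19}.

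\section{Preliminaries}\label{sec:prelim}

\subsection{Flows and perimeter}

A \emph{flow} is a map $X:\cube\to\R^n$ with $X_i(x^i)=X_i(x)$ for all $i,x$. Gradients are flows. We write $\norm X_2^2=\E|X|^2$, $\cE(X)=\sum_i\cE(X_i)$ and $\partial_jX=(\partial_jX_i)_i$. Set
\[
p_i(x)=\frac{\mu(x)}{\mu(x)+\mu(x^i)},\qquad\nabla^*X=\sum_i\frac{x_iX_i}{2p_i}.
\]
For any function $u$, a change of variables gives
\begin{equation}\label{eq:avg}
\E\Bigl[\frac{u}{2p_i}\Bigr]=\E\Bigl[\frac{u(x)+u(x^i)}2\Bigr].
\end{equation}
Taking $u=fx_iX_i$ and summing over $i$ yields $\E[f\,\nabla^*X]=\E\ip{\nabla f}X$. The kernel of $\nabla^*\nabla$ consists of the constants. Hence every function of mean zero equals $\nabla^*\nabla g$ for a unique $g$ of mean zero.

We will prove lower bounds on the \emph{perimeter}
\[
\Per(f)=\max\bigl\{\E\ip{\nabla f}Z:\ Z\text{ a flow with }|Z(x)|\le1\text{ for all }x\bigr\}.
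\]
Clearly $\Per(f)\le\SA(f)$. Suppose that $\mu$ is $b$-marginally bounded and that a set $A$ meets every edge on which $f$ is nonconstant. Charging each such edge to an endpoint in $A$ gives
\begin{equation}\label{eq:onesided}
\Per(f)\le(1+b^{-2})\,\E\bigl[\ind_A|\nabla f|\bigr].
\end{equation}
So for marginally bounded measures our results also hold for Talagrand's one-sided boundary.

\subsection{Functional inequalities}

Recall that \eqref{eq:LSI} implies the Poincar\'e inequality $\Var(f)\le\cE(f)/\rho$. Write
\[
\norm u_*^2=\norm u_2^2+\frac{\cE(u)}\rho,\qquad\Lambda(\phi)=1+\log\frac{\norm\phi_2}{\norm\phi_1}\ge1 .
\]
We use \eqref{eq:LSI} in the following standard forms.

\begin{lemma}\label{lem:tail}
Assume \eqref{eq:LSI}. For all functions $u,\phi$ with $\phi\not\equiv0$, and all $L>0$,
\[
\E\bigl[u^2\,\ind\{|u|>e^L\norm u_2\}\bigr]\le\frac{\norm u_*^2}L,\qquad(\E[\phi u])^2\le10\,\norm u_*^2\,\frac{\norm\phi_2^2}{\Lambda(\phi)}.
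\]
\end{lemma}

\begin{proof}
Normalize $\norm u_2=1$. Since $t\log t\ge-1$, we have $\Ent(u^2)\ge2L\,\E[u^2\ind\{|u|>e^L\}]-1$. This gives the first bound. For the second, take $L=\Lambda(\phi)/2$ and split according to whether $|u|>e^L$:
\[
|\E[\phi u]|\le e^L\norm\phi_1+\frac{\norm\phi_2\norm u_*}{\sqrt L}\le(\sqrt e+\sqrt2)\frac{\norm\phi_2\norm u_*}{\sqrt{\Lambda(\phi)}}.
\]
Here we used $e^L\norm\phi_1=e^{1-\Lambda(\phi)/2}\norm\phi_2$ and $e^{\Lambda-1}\ge\Lambda$.
\end{proof}

\section{An Integrated Bochner Identity}\label{sec:bochner}

For $i\ne j$ define
\[
r_{ij}(x)=\frac{\mu(x^i)\mu(x^j)}{\mu(x)\mu(x^{ij})}=e^{-4x_ix_jJ_{ij}(x)},\qquad B_{ij}(x)=\frac{x_ix_j}4\bigl(1-r_{ij}(x)\bigr),
\]
and put $B_{ii}=0$. Both arrays are symmetric in $i,j$.

\begin{lemma}\label{lem:identity}
Every flow $X$ satisfies
\[
\norm{\nabla^*X}_2^2=\sum_i\Bigl\lVert\frac{X_i}{2p_i}\Bigr\rVert_2^2+\sum_{i\ne j}\E\bigl[r_{ij}\,\partial_jX_i\,\partial_iX_j+4B_{ij}\,x_iX_i\,\partial_iX_j-B_{ij}X_iX_j\bigr].
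\]
\end{lemma}

\begin{proof}
Expand the square. The diagonal terms give the first sum. For $i\ne j$,
\[
\frac{\mu(x)}{p_i(x)p_j(x)}=\mu(x)+\mu(x^i)+\mu(x^j)+r_{ij}(x)\mu(x^{ij}),\qquad r_{ij}(x^{ij})=r_{ij}(x).
\]
Write $a=X_i(x)$, $a'=X_i(x^j)$, $c=X_j(x)$, $c'=X_j(x^i)$. Substitute $x^i$, $x^j$ and $x^{ij}$ for $x$ in the last three terms respectively. This gives
\begin{align*}
\E\Bigl[\frac{x_ix_jX_iX_j}{4p_ip_j}\Bigr]&=\E\Bigl[\frac{x_ix_j}4\bigl(ac-ac'-a'c+r_{ij}a'c'\bigr)\Bigr]\\
&=\E\Bigl[\frac{x_ix_j}4(a-a')(c-c')-B_{ij}a'c'\Bigr].
\end{align*}
Now insert $a'=X_i-2x_j\partial_jX_i$ and $c'=X_j-2x_i\partial_iX_j$, and use $1-4x_ix_jB_{ij}=r_{ij}$. The expression becomes
\[
\E\bigl[r_{ij}\,\partial_jX_i\,\partial_iX_j+2B_{ij}(x_iX_i\,\partial_iX_j+x_jX_j\,\partial_jX_i)-B_{ij}X_iX_j\bigr].
\]
Summing over $i\ne j$ proves the lemma.
\end{proof}

For the rest of this section and throughout Section~\ref{sec:iso}, assume \eqref{eq:IB} and put
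\[
\tau=\max_{x,i,j}|J_{ij}(x)|\le\sqrt K,\qquad\gamma=e^{4\tau}.
\]
In these two sections, $\lesssim$ and $\gtrsim$ hide constants that depend only on $\tau$ and are increasing in it.

Taylor's theorem gives $|B_{ij}-J_{ij}|\le2\gamma J_{ij}^2$. So the symmetric matrix $B-J$ has absolute row sums at most $2\gamma K$, and $\lambda_{\max}(B)\le3\gamma K$. Also $B_{ij}^2/r_{ij}=\frac14\sinh^2(2J_{ij})\le\gamma J_{ij}^2$. We record that, pointwise,
\begin{equation}\label{eq:B}
r_{ij}\ge\frac1\gamma,\qquad\frac{|B_{ij}|}{r_{ij}}\le\frac\gamma4,\qquad\sum_{j\ne i}\frac{B_{ij}^2}{r_{ij}}\le\gamma K .
\end{equation}
Lemma~\ref{lem:identity} shows that every flow satisfies
\begin{equation}\label{eq:bochner}
\sum_{i\ne j}\E\bigl[r_{ij}\,\partial_jX_i\,\partial_iX_j-4|B_{ij}X_i\,\partial_iX_j|\bigr]\le\norm{\nabla^*X}_2^2+3\gamma K\norm X_2^2 .
\end{equation}

\begin{proposition}\label{prop:H2}
If $X$ is a gradient, then $\cE(X)\lesssim\norm{\nabla^*X}_2^2+K\norm X_2^2$.
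\end{proposition}

\begin{proof}
We have $\partial_jX_i=\partial_iX_j$ and $\partial_iX_i=0$. Insert
\[
4|B_{ij}X_i\,\partial_iX_j|\le\tfrac12r_{ij}(\partial_iX_j)^2+8X_i^2B_{ij}^2/r_{ij}
\]
in \eqref{eq:bochner} and apply \eqref{eq:B}.
\end{proof}

\section{Isoperimetric Inequalities on the Boolean Hypercube}\label{sec:iso}

\begin{theorem}\label{thm:real}
Assume \eqref{eq:IB}, and let $f:\cube\to\R$ be nonconstant with variance $v$. Under the Poincar\'e inequality with constant $\rho\le1$,
\begin{equation}\label{eq:buser}
\norm f_\infty\Per(f)\gtrsim\frac\rho{\sqrt K}\,v.
\end{equation}
Under \eqref{eq:LSI} with constant $\rho\le1$,
\begin{align}
\norm f_\infty\Per(f)&\gtrsim\frac\rho{\sqrt K}\,v\sqrt{\Lambda(f-\E f)},\label{eq:TalR}\\
\sum_i\frac{\norm{\partial_if}_2^2}{\Lambda(\partial_if)}&\gtrsim\frac{\rho^2}K\,v,\label{eq:L1L2R}\\
\norm f_\infty\Per(f)&\gtrsim\frac{\rho^{3/2}}K\,v\sqrt{\log\bigl(2+v/\SqInf(f)\bigr)}.\label{eq:EGR}
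\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:real}]
Recall that $\tau\le\sqrt K$ and $\Per\le\SA$. For Boolean $f$ we have $\norm{f-\E f}_1=v\le1$ and $\norm{\partial_if}_2^2=\Inf_i(f)$. So \eqref{eq:TalR} gives \eqref{eq:Tal}, \eqref{eq:L1L2R} gives \eqref{eq:L1L2}, and \eqref{eq:buser} gives the last assertion. Since
\[
2+\frac e{\SqInf(f)}\le\frac ev\Bigl(2+\frac v{\SqInf(f)}\Bigr),
\]
adding \eqref{eq:Tal} and \eqref{eq:EGR} gives \eqref{eq:EG}. Finally, \eqref{eq:KKL} is immediate if some influence is at least $n^{-1/2}$. Otherwise every denominator in \eqref{eq:L1L2} is at least $\frac12\log n$, and \eqref{eq:KKL} follows from \eqref{eq:L1L2}.
\end{proof}

In the rest of the section, $f$ and $v$ are as in Theorem~\ref{thm:real}. Let $g^0$ be the solution of $\nabla^*\nabla g^0=f-\E f$ with mean zero, and let $X^0=\nabla g^0$. Any flow $X$ with $\nabla^*X=f-\E f$ satisfies
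\[
\E\ip{\nabla f}X=\norm{\nabla^*X}_2^2=v .
\]

\subsection{Talagrand's variance--surface-area inequality}

The next lemma is Step 2 of the outline. It holds for every $\mu$.

\begin{lemma}[Truncation]\label{lem:trunc}
For flows $X,Y$, put
\[
T(X,Y)=\norm Y_2\norm{\nabla^*X}_2+\sum_j\E\bigl[|X_j|\,|\partial_jY|\bigr].
\]
Then
\[
\E\ip{\nabla f}X\le\sum_i\Inf_i(f)\norm{X_i-Y_i}_\infty+\sqrt{\norm f_\infty\Per(f)\,T(X,Y)} .
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. Let $\chi=\min\{1,|Y|/\eta\}$ and $\chi_i(x)=\max\{\chi(x),\chi(x^i)\}$. Decompose $X$ into three flows by
\[
X_i=(1-\chi_i)(X_i-Y_i)+Z_i+U_i,\qquad Z_i=(1-\chi_i)Y_i,\qquad U_i=\chi_iX_i .
\]
The first flow contributes at most the sum in the statement. Since $|Z|\le(1-\chi)|Y|\le\eta/4$, the second contributes at most $\eta\Per(f)/4$. The third contributes $\E[f\,\nabla^*U]$, where
\[
\nabla^*U=\chi\,\nabla^*X+\sum_j\frac{x_jX_j(\chi_j-\chi)}{2p_j}.
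\]
The function $\chi_j-\chi$ is nonnegative, and its average over the two values of $x_j$ is $|\partial_j\chi|\le|\partial_jY|/\eta$. By \eqref{eq:avg} and $\chi\le|Y|/\eta$, we get $\norm{\nabla^*U}_1\le T(X,Y)/\eta$. The last two flows thus contribute at most
\[
\frac\eta4\Per(f)+\frac1\eta\norm f_\infty T(X,Y).
\]
Take the infimum over $\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:buser} and \eqref{eq:TalR}]
Write $\norm{X^0}_2^2=\kappa v$. By Cauchy--Schwarz and Proposition~\ref{prop:H2},
\[
T(X^0,X^0)\le\norm{X^0}_2\Bigl(\sqrt v+\sqrt{\cE(X^0)}\Bigr)\lesssim v\sqrt{\kappa+K\kappa^2}.
\]
Lemma~\ref{lem:trunc} with $X=Y=X^0$ gives
\[
\norm f_\infty\Per(f)\gtrsim\frac v{\sqrt{\kappa+K\kappa^2}}.
\]
Now $\norm{X^0}_2^2=\E[(f-\E f)g^0]$. The Poincar\'e inequality gives $\norm{g^0}_2^2\le\norm{X^0}_2^2/\rho$, hence $\kappa\le1/\rho$. This proves \eqref{eq:buser}. Under \eqref{eq:LSI} we have $\norm{g^0}_*^2\le2\norm{X^0}_2^2/\rho$, so Lemma~\ref{lem:tail} gives $\kappa\le20/(\rho\,\Lambda(f-\E f))$. This proves \eqref{eq:TalR}.
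\end{proof}

\subsection{Talagrand's \texorpdfstring{$L^1$--$L^2$}{L1-L2} inequality}

Assume \eqref{eq:LSI} from now on. The bound $\kappa\le1/\rho$ and Proposition~\ref{prop:H2} give
\begin{equation}\label{eq:X0}
\norm{X^0}_2^2\le\frac v\rho,\qquad\sum_i\norm{X^0_i}_*^2\lesssim\frac{Kv}{\rho^2}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:L1L2R}]
Apply Lemma~\ref{lem:tail} to each term of $v=\sum_i\E[\partial_if\,X^0_i]$, and then Cauchy--Schwarz:
\[
v^2\le10\sum_i\norm{X_i^0}_*^2\cdot\sum_i\frac{\norm{\partial_if}_2^2}{\Lambda(\partial_if)} .
\]
Conclude by \eqref{eq:X0}.
\end{proof}

\subsection{Eldan--Gross inequality}

\begin{proposition}\label{prop:flow}
For every $L\ge K/\rho$ there are flows $X,Y$ with $\nabla^*X=f-\E f$ and
\[
\sum_i\norm{X_i-Y_i}_\infty^2\le\frac{2e^{4L}v}\rho,\qquad T(X,Y)\lesssim\frac{Kv}{\rho^{3/2}\sqrt L}.
\]
\end{proposition}

\begin{proof}
\emph{The weight.} Put $\ell=\rho L/K\in[1,L]$ and $\theta=(\log\ell)/L\le1$. For $s\ge0$ let
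\[
w(s)=\min\bigl\{\ell,\max\{1,s^\theta/\ell\}\bigr\},
\]
so that $w\equiv1$ if $\ell=1$. The function $w$ is continuous and nondecreasing. It equals $1$ for $s\le e^L$ and equals $\ell$ for $s\ge e^{2L}$. Moreover
\begin{equation}\label{eq:slow}
w(ts)\le t^\theta w(s)\quad(t\ge1),\qquad L^\theta\le e^{(\log L)^2/L}\le2 .
\end{equation}
Let $a_i=\max\{\norm{X_i^0}_2,\sqrt{v/(\rho n)}\}$, so that $\sum_ia_i^2\le2v/\rho$. Define
\[
\psi_i(t)=t\,w(|t|/a_i),\qquad\Psi_i(t)=\int_0^t\psi_i .
\]
Then $\Psi_i$ is convex and $C^1$. By \eqref{eq:slow}, $\frac13t\psi_i(t)\le\Psi_i(t)\le\frac12t\psi_i(t)$. For $t\ne t'$ with $|t'|\le|t|$,
\begin{equation}\label{eq:slope}
\tfrac12w(|t|/a_i)\le\frac{\psi_i(t)-\psi_i(t')}{t-t'}\le2w(|t|/a_i).
\end{equation}
The upper bound holds because $\psi_i'(s)\le(1+\theta)w(|s|/a_i)$ almost everywhere. For the lower bound take $t>0$. The numerator is at least $(t-t')w(t/a_i)$ if $t'\ge0$, and at least $t\,w(t/a_i)$ if $t'<0$.

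\medskip\noindent\emph{The flow.} Let $X$ minimize $\sum_i\E\Psi_i(X_i)$ among flows with $\nabla^*X=f-\E f$. The flow $(\psi_i(X_i))_i$ is orthogonal to $\ker\nabla^*$, so it is a gradient $\nabla g$. Write $w_i(x)=w(|X_i(x)|/a_i)$. Comparing $X$ with $X^0$, and using Lemma~\ref{lem:tail} and \eqref{eq:X0}, we get
\begin{equation}\label{eq:energy}
\sum_i\E[w_iX_i^2]\le\frac32\Bigl(\norm{X^0}_2^2+\frac\ell L\sum_i\norm{X_i^0}_*^2\Bigr)\lesssim\frac v\rho .
\end{equation}

\medskip\noindent\emph{Its derivatives.} Put
\[
W_{ij}(x)=\max\{w_i(x),w_i(x^j)\}\in[1,\ell],\qquad Q_{ij}=Q_{ji}=\partial_jX_i\,\partial_iX_j .
\]
By \eqref{eq:slope}, $\partial_j\partial_ig=D_{ij}\,\partial_jX_i$ for some $D_{ij}\in[W_{ij}/2,2W_{ij}]$. The left side is symmetric in $i,j$. Therefore
\begin{equation}\label{eq:Q}
Q_{ij}\ge0,\qquad(\partial_jX_i)^2\le4Q_{ij}\frac{W_{ji}}{W_{ij}}\qquad\text{for all }i,j.
\end{equation}
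We claim that, pointwise and for $i\ne j$,
\begin{equation}\label{eq:cross}
4|B_{ij}X_i\,\partial_iX_j|\le\tfrac12r_{ij}Q_{ij}+160\gamma\,\frac{B_{ij}^2}{r_{ij}}\,w_iX_i^2 .
\end{equation}
If $|\partial_jX_i|\ge8|B_{ij}X_i|/r_{ij}$, the first term on the right suffices. Otherwise \eqref{eq:B} gives $|X_i(x^j)|\le5\gamma|X_i(x)|$, so $W_{ij}\le5\gamma w_i$ by \eqref{eq:slow}. Then \eqref{eq:Q}, with $i$ and $j$ exchanged, gives $(\partial_iX_j)^2\le20\gamma w_iQ_{ij}$. Now \eqref{eq:cross} follows from the AM--GM inequality.

Insert \eqref{eq:cross} in \eqref{eq:bochner} and use \eqref{eq:B} and \eqref{eq:energy}. With $Q_j=\sum_iQ_{ij}$, we obtain
\begin{equation}\label{eq:Qsum}
\sum_j\E Q_j\lesssim\frac{Kv}\rho .
\end{equation}
Next let $W_j=\max_iW_{ji}$. We claim that, pointwise,
\begin{equation}\label{eq:W}
W_jX_j^2\le10\,w_jX_j^2+Q_j/K .
\end{equation}
If $Q_j\ge K\ell X_j^2$, this follows from $W_j\le\ell$. Otherwise \eqref{eq:Q} gives, for all $i$,
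\[
(\partial_iX_j)^2\le4\ell Q_j\le4K\ell^2X_j^2\le4L^2X_j^2 .
\]
Then $|X_j(x^i)|\le5L|X_j(x)|$, and \eqref{eq:slow} gives $W_j\le10w_j$. This proves \eqref{eq:W}.

\medskip\noindent\emph{The large coordinates.} Let $Y_i=\sgn(X_i)(|X_i|-e^{2L}a_i)_+$. Then $\norm{X_i-Y_i}_\infty\le e^{2L}a_i$, which gives the first assertion. Wherever $Y_i\ne0$ we have $w_i=\ell$, so $\norm Y_2^2\lesssim v/(\rho\ell)$ by \eqref{eq:energy}.

Similarly $|\partial_jY_i|\le|\partial_jX_i|$, and $\partial_jY_i\ne0$ forces $W_{ij}=\ell$. So \eqref{eq:Q} gives $|\partial_jY|^2\le4Q_jW_j/\ell$. By \eqref{eq:energy}, \eqref{eq:Qsum} and \eqref{eq:W},
\[
\sum_j\E\bigl[|X_j||\partial_jY|\bigr]\le\frac2{\sqrt\ell}\Bigl(\sum_j\E[W_jX_j^2]\Bigr)^{1/2}\Bigl(\sum_j\E Q_j\Bigr)^{1/2}\lesssim\frac{\sqrt K\,v}{\rho\sqrt\ell}.
\]
The other term of $T(X,Y)$ is $\norm Y_2\sqrt v\lesssim v/\sqrt{\rho\ell}$, which obeys the same bound. Substitute $\ell=\rho L/K$.
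\end{proof}

\begin{proof}[Proof of \eqref{eq:EGR}]
Define $L\in\R$ by $e^{4L}=\rho v/(8\,\SqInf(f))$. Then
\[
\log\bigl(2+v/\SqInf(f)\bigr)\lesssim\max\{L,K/\rho\}.
\]
If $L<K/\rho$, then \eqref{eq:EGR} follows from \eqref{eq:buser}. Otherwise take $X,Y$ from Proposition~\ref{prop:flow}. By Cauchy--Schwarz and the choice of $L$,
\[
\sum_i\Inf_i(f)\norm{X_i-Y_i}_\infty\le v/2 .
\]
Lemma~\ref{lem:trunc} now gives
\[
\frac{v^2}4\le\norm f_\infty\Per(f)\,T(X,Y)\lesssim\norm f_\infty\Per(f)\,\frac{Kv}{\rho^{3/2}\sqrt L},
\]
which is \eqref{eq:EGR}.
\end{proof}

\section{Sufficient Conditions}\label{sec:apps}

We now prove Corollary~\ref{cor:apps}. Let $\Var_i$ denote the variance conditional on all coordinates other than $i$. Since $\Var_i(f)\le(\partial_if)^2$, the Dirichlet form $\sum_i\E\Var_i(f)$ of the Glauber dynamics is at most $\cE(f)$.

\subsection{Dobrushin condition}

Let $h_i=\partial_i\log\mu$. The conditional mean of $x_i$ is $\tanh h_i$, so
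\[
R_{ij}=\max_x\tfrac12\bigl|\tanh h_i(x)-\tanh h_i(x^j)\bigr| .
\]
Marginal boundedness means $|h_i|\le\log(1/b)$, and $\tanh'\ge b^2$ on that range. Hence $|J_{ij}(x)|\le R_{ij}/b^2$ and $\norm{J(x)}_2\le b^{-2}$. So \eqref{eq:IB} holds with $K=b^{-4}$.

Marton's theorem \cite{Mar19}, in the form quoted in \cite{CCZ26}, states that if $\norm R_2<1$ and $\alpha=\min_{i,x}p_i(x)$, then
\[
\Ent(f^2)\le\frac2{\alpha(1-\norm R_2)^2}\sum_i\E\Var_i(f).
\]
As $\alpha\ge b^2/2$, \eqref{eq:LSI} holds with $\rho=b^2\delta^2/2$. This proves part (a).

\begin{remark}
Marginal boundedness cannot be deleted from part (a). Give the points $--$, $+-$, $-+$, $++$ masses proportional to $1,\eps,\eps,\eps/2$, where $\eps\le1/2$. Then $\norm R_1=\norm R_2\le1/3$. The Boolean function that singles out $++$ has variance and surface area both of order $\eps$, so \eqref{eq:Tal} fails as $\eps\to0$.
\end{remark}

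\subsection{Application to the Ising model}

In part (b), $J$ has trace zero, so $\norm J_2\le1$ and \eqref{eq:IB} holds with $K=1$. Under this spectral condition, \eqref{eq:LSI} holds with $\rho=\rho(\delta)>0$ by \cite{BB19}. See \cite[Theorem 1.3(i)]{GMP26} for the statement with an arbitrary field.

For the SK model with $\beta<1$ we have $\norm J_2\le3$ with probability $1-o(1)$, and then \eqref{eq:IB} holds with $K=9$. For $\beta<1/2$, Wang \cite{Wan26} proved that with probability $1-o(1)$, for all fields, the Glauber dynamics with rate one per site satisfies a modified log-Sobolev inequality with a constant depending only on $\beta$. By \cite[Corollary 1.1]{GMP26}, such an inequality for an Ising model implies \eqref{eq:LSI}, with $\rho$ depending only on its constant and on a bound for $\norm J_2$. This proves part (c).

For $\beta<1$ and zero field, the preprint \cite{OAI26} proves that $\Var(f)\le C_\beta\sum_i\E\Var_i(f)$ for all $f$, with probability $1-o(1)$. The last assertion of the corollary follows from the last assertion of Theorem~\ref{thm:main}.

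\section{Necessity of the Hypotheses}\label{sec:sharp}

In this section the constants in $\lesssim$, $\gtrsim$ and $\asymp$ are universal unless stated otherwise.

\subsection{The log-Sobolev inequality}

\begin{proposition}\label{prop:converse}
Let $\mu$ be $b$-marginally bounded, and suppose that
\[
\norm f_\infty\Per(f)\ge c\Var(f)\sqrt{\Lambda(f-\E f)}
\]
for all nonconstant real $f$. Then \eqref{eq:LSI} holds with $\rho$ depending only on $b$ and $c$.
\end{proposition}

\begin{proof}
Constants here depend on $b$ and $c$. For a finite reversible chain, the log-Sobolev constant is within a universal factor of the infimum of $\cE(F)/(\norm F_2^2\log(1/s))$ over nonzero $F\ge0$ whose support has measure $s\le1/2$ \cite{HP18}. Fix such an $F$. For $k\in\mathbb Z$ let
\[
F_k=\min\{(F-2^k)_+,2^k\},\qquad s_k=\mu(F>2^k).
\]
We have $\Var(F_k)\ge\frac12\norm{F_k}_2^2\ge\frac124^ks_{k+1}$. Also $\norm{F_k-\E F_k}_1\le2\sqrt s\,\norm{F_k}_2$, so $\Lambda(F_k-\E F_k)\gtrsim\log(1/s)$ whenever $F_k\not\equiv0$. By \eqref{eq:onesided}, $\Per(F_k)\lesssim\sqrt{s_k\cE(F_k)}$. The hypothesis therefore gives
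\[
4^ks_{k+1}\sqrt{\log(1/s)}\lesssim\sqrt{4^ks_k\,\cE(F_k)} .
\]
Sum over $k$ and apply Cauchy--Schwarz, using $\sum_k4^ks_k\asymp\norm F_2^2$ and $\sum_k\cE(F_k)\le\cE(F)$. This gives $\norm F_2^2\log(1/s)\lesssim\cE(F)$.
\end{proof}

\subsection{Two tools for the examples}

Let $\norm\cdot_{\mathrm O}$ be the Orlicz norm with Young function $t^2\log(1+t^2)$. For any probability measure, \cite[Proposition 4.1]{BG99} gives
\begin{equation}\label{eq:orlicz}
\sup_{c\in\R}\Ent\bigl((F+c)^2\bigr)\asymp\norm{F-\E F}_{\mathrm O}^2\asymp\inf_{c\in\R}\norm{F-c}_{\mathrm O}^2 .
\end{equation}
The indicator of an event of probability $p$ has squared norm of order $p\log(e/p)$.

\begin{lemma}\label{lem:blocks}
Partition the coordinates into blocks, and let $N$ be the vector of block sums. Suppose that $\mu(x)$ depends only on $N$, and that \eqref{eq:LSI} holds with constant $\rho\le1$ for functions of $N$. Then \eqref{eq:LSI} holds for all functions with a constant $\gtrsim\rho$.
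\end{lemma}

\begin{proof}
Consider the uniform measure on the slice of $\{\pm1\}^t$ with $k$ plus signs, where $1\le k\le t/2$. Lee and Yau \cite{LY98} proved
\[
\Ent(f^2)\lesssim\frac{\log(t/k)}t\,\E\sum_{i:x_i=1}\ \sum_{j:x_j=-1}\bigl(f(x^{ij})-f(x)\bigr)^2 .
\]
Pass from $x$ to $x^{ij}$ through $x^j$. The two steps contribute equally by symmetry, so the expectation of the double sum is at most $16k\,\E|\nabla f|^2$. Thus $\Ent(f^2)\lesssim\E|\nabla f|^2$ on this slice, and by symmetry on every slice. Given $N$, the measure $\mu$ is a product of slices, so tensorization gives $\E\Ent(f^2\mid N)\lesssim\cE(f)$.

Let $F=\E[f^2\mid N]^{1/2}$. The edges between two adjacent level sets of $N$ all have the same weight in $\cE$. Each endpoint of a uniformly chosen such edge is uniform in its level set. The triangle inequality in $L^2$ therefore gives $\cE(F)\le\cE(f)$. Conclude from $\Ent(f^2)=\E\Ent(f^2\mid N)+\Ent(F^2)$.
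\end{proof}

In both examples below, $n$ is odd, $S=\sum_ix_i$, and $f=\sgn(S)$. The measures are symmetric under $x\mapsto-x$, so $\Var(f)=1$. Pivotal coordinates exist only when $|S|=1$. Hence
\begin{equation}\label{eq:maj}
\Inf_i(f)\le\mu(|S|=1),\qquad\SA(f)\le\sqrt n\,\mu(|S|=1).
\end{equation}

\subsection{The eigenvalue bound}

Let $\pi$ be the uniform measure. Fix $1\le a\le\sqrt n$ and $a/\sqrt n\le\eps\le1$. Put $A^2=a\sqrt n/\eps$, so that $a\le A\le\sqrt n$, and define
\[
\mu(x)\propto\omega(S)\,\pi(x),\qquad\omega(s)=\frac{a^2+s^2}{A^2+s^2}.
\]
Guo and Pan \cite[Proposition 8.1]{GP26} use the related weight $1+S^2$ as an obstruction to entropy factorization.

We have $\omega\le1$ and $\omega(s)\ge s^2/(n+s^2)$, so the normalizing constant is of order $1$. Moreover $|(\log\omega)'|\le1/a$ and $|(\log\omega)''|\le4/a^2$. Thus $\mu$ is $e^{-1}$-marginally bounded and $|J_{ij}|\le4/a^2$. It follows that
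\[
\lambda_{\max}(J)\le\frac{4n}{a^2},\qquad\sum_jJ_{ij}^2\le\frac{16n}{a^4}.
\]
Also $\mu(|S|=1)\asymp a^2/(A^2\sqrt n)=\eps a/n$.

We claim that \eqref{eq:LSI} holds with $\rho\gtrsim\eps$. By Lemma~\ref{lem:blocks} it suffices to treat functions $F$ of $S$. For even $s$ let $\Delta_s=F(s+1)-F(s-1)$, and write $\cE(F)=\sum_sc_s\Delta_s^2$. Decompose $F=F_1+F_2$, where $F_1$ has the increments with $|s|>A$, $F_2$ has those with $|s|\le A$, and $F_2(1)=0$.

For $|s|>A$ we have $\omega(s)\ge1/2$, so $\E_\pi|\nabla F_1|^2\lesssim\cE(F)$. By $\mu\lesssim\pi$, \eqref{eq:orlicz} and the log-Sobolev inequality for $\pi$,
\[
\inf_c\norm{F_1-c}_{\mathrm O}^2\lesssim\cE(F).
\]
For $|s|\le A\le\sqrt n$ we have $c_s\gtrsim\sqrt n\,\omega(s)$. By Cauchy--Schwarz,
\[
\norm{F_2}_\infty^2\le\cE(F)\sum_{|s|\le A}\frac1{c_s}\lesssim\frac{\cE(F)}{\sqrt n}\sum_s\frac{A^2}{a^2+s^2}\lesssim\frac{\cE(F)}\eps .
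\]
The claim follows from \eqref{eq:orlicz}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a) and (b)]
Take $\eps=1$. For $a=1$, \eqref{eq:maj} gives $\Inf_i(f)\lesssim1/n$ and $\SA(f)\lesssim n^{-1/2}$, so all four inequalities fail. For $a=n^{1/4}$ the row norms are bounded and $\SA(f)\lesssim n^{-1/4}$.
\end{proof}

For general $a$ and $\eps$, condition \eqref{eq:IB} holds with $K=16n/a^2$, and $\tau\le4$. We have $\rho\gtrsim\eps$ and $\SA(f)\lesssim\eps/\sqrt K$. So the factor $\rho/\sqrt K$ in \eqref{eq:buser} and \eqref{eq:TalR} has the optimal order for $K\ge16$ and $4/\sqrt K\le\rho\le1$.

\subsection{The row bound}

In the last example, large antiferromagnetic blocks imitate single spins that flip very fast. These are coupled to form a low-temperature Curie--Weiss model.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $m$ and $t$ be odd, and divide $n=mt$ coordinates into $m$ blocks of size $t$, with sums $N_1,\dots,N_m$. For a constant $\sigma\ge1$ to be fixed later, put $\beta=0.9\sigma$ and
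\[
\mu(x)\propto\exp\Bigl(-\sigma\sum_kN_k^2+\frac\beta mS^2\Bigr).
\]
Since $S^2\le m\sum_kN_k^2$, the exponent is $-\frac12x^\top Px$ for a positive semidefinite $P$ with diagonal entries at most $2\sigma$. Thus $\lambda_{\max}(J)\le2\sigma$.

Let $d(N)=\binom t{(t+N)/2}$ for odd $N\in[-t,t]$. The configurations with $|S|=1$ have total weight at most
\[
e^\beta\Bigl(\sum_Nd(N)e^{-\sigma N^2}\Bigr)^m\le e^\beta\bigl(3d(1)e^{-\sigma}\bigr)^m .
\]
Those with all $N_k=1$ have total weight $(d(1)e^{-\sigma})^me^{\beta m}$. By \eqref{eq:maj},
\begin{equation}\label{eq:SAsmall}
\SA(f)\le\sqrt{mt}\;e^\beta\,3^me^{-\beta m}.
\end{equation}

To prove \eqref{eq:LSI} we use the Hubbard--Stratonovich decomposition, following \cite{BB19}. Let $\nu_y$ be the law on one block with weight $e^{-\sigma N^2+yN}$, and let $Z(y)$ be its normalizing constant. Then
\[
\mu=\int\nu_y^{\otimes m}\,\zeta(dy),\qquad\zeta(dy)\propto e^{-my^2/(4\beta)}Z(y)^m\,dy .
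\]

\medskip\noindent\emph{One block.} Let $q_j$ be the probability of $j$ plus signs under $\nu_y$, and let $j_*$ be a mode. The second differences of $\log q_j$ are at most $-8$, so $q_{j_*\pm k}\le q_{j_*}e^{-4k(k-1)}$. In particular $q_{j_*}\ge1/4$, and $\Var_{\nu_y}(N)\lesssim1$ uniformly in $y$.

For the pair $\{j,j+1\}$, let $z_j=\min\{q_j,q_{j+1}\}$ and $u_j=|\log(q_{j+1}/q_j)|$. Let $k_j\ge1$ be the distance from $j_*$ to the farther point of the pair, and let $T_j$ be the tail starting at that point. Concavity gives
\[
k_j\le1+u_j/8,\qquad z_j\le\nu_y(T_j)\le2z_j,\qquad\log(1/z_j)\le\log4+k_ju_j .
\]
So $\norm{\ind_{T_j}}_{\mathrm O}^2\lesssim z_j(1+u_j)^2$. A function $F$ of $j$ with increments $\Delta_j$ satisfies $F-F(j_*)=\sum_j\pm\Delta_j\ind_{T_j}$. By \eqref{eq:orlicz}, the triangle inequality and Cauchy--Schwarz with $\sum_jk_j^{-2}\lesssim1$,
\[
\Ent_{\nu_y}(F^2)\lesssim\sum_jk_j^2z_j(1+u_j)^2\Delta_j^2\lesssim\sum_jz_je^{u_j/4}\Delta_j^2 .
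\]
On the other hand, the coefficient of $\Delta_j^2$ in $4\,\E_{\nu_y}|\nabla F|^2$ is
\[
(t-j)q_j+(j+1)q_{j+1}\ge z_j\max\{t,e^{u_j}\}\ge t^{3/4}z_je^{u_j/4}.
\]
Write $\E_y$, $\Ent_y$ and $\Cov_y$ for quantities under $\nu_y^{\otimes m}$. By tensorization, every function $F$ of the block sums satisfies
\begin{equation}\label{eq:fast}
\Ent_y(F^2)\lesssim t^{-3/4}\,\E_y|\nabla F|^2 .
\end{equation}

\medskip\noindent\emph{The mixing measure.} Extend $\log d$ piecewise linearly to a concave function on $[-t,t]$, and let
\[
\Phi(y)=\max_{N\in[-t,t]}\bigl(\log d(N)-\sigma N^2+yN\bigr).
\]
The function being maximized is $2\sigma$-strongly concave, so $\Phi''\le1/(2\sigma)$. Restricting $N$ to odd integers lowers the maximum by at most $\sigma$. Together with $q_{j_*}\ge1/4$, this gives $\Phi-\sigma\le\log Z\le\Phi+2$.

The potential of $\zeta$ thus differs from $m(y^2/(4\beta)-\Phi(y))$ by a function of oscillation at most $m(\sigma+2)$. The latter potential has second derivative at least $m/(18\sigma)$. The Bakry--\'Emery criterion and the Holley--Stroock perturbation principle \cite[Chapter 5]{BGL14} give, for smooth positive $G$,
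\begin{equation}\label{eq:mixing}
\Ent_\zeta(G)\lesssim\frac\sigma m\,e^{m(\sigma+2)}\int\frac{(G')^2}G\,d\zeta .
\end{equation}

\medskip\noindent\emph{Conclusion.} Take $G(y)=\E_yF^2$, so that $G'=\Cov_y(F^2,S)$. The variance bound for $N$ holds for every tilt, so $\log\E_ye^{s(S-\E_yS)}\lesssim ms^2$ for all real $s$. The variational formula for entropy then gives $(G')^2\lesssim m\,G\Ent_y(F^2)$. By \eqref{eq:mixing} and \eqref{eq:fast},
\[
\Ent_\mu(F^2)=\int\Ent_y(F^2)\,d\zeta+\Ent_\zeta(G)\lesssim\sigma\,e^{m(\sigma+2)}\,t^{-3/4}\,\cE(F).
\]
Let $t$ be the least odd integer with $t^{3/4}\ge e^{m(\sigma+2)}$. By Lemma~\ref{lem:blocks}, \eqref{eq:LSI} holds with $\rho\gtrsim1/\sigma$. By \eqref{eq:SAsmall},
\[
\SA(f)\lesssim e^\beta\sqrt m\,\exp\Bigl(m\bigl(\tfrac23(\sigma+2)+\log3-0.9\sigma\bigr)\Bigr).
\]
For $\sigma=20$ this tends to $0$ as $m\to\infty$, while $\Var(f)=1$.
\end{proof}

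\end{document}
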